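\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ba}{Ba}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\cC}{\mathcal C}
\newcommand{\dn}{d^\nabla}

\begin{document}

\title{A short proof of stability for the Bach flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bahuaud, Guenther, Isenberg and Mazzeo showed that a gauge-adjusted Bach flow is linearly stable at every complete metric of constant curvature, and nonlinearly stable at hyperbolic space. We give short proofs of both theorems, in the same gauge. The hard case of the first, negative curvature, follows from the classical Koiso identity by completing one square. No transverse-traceless splitting or higher order Bochner formula is needed. For the second, an average over rotations replaces the $0$-calculus and the computation of indicial roots.
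\end{abstract}

\maketitle

\section{Introduction}

The critical points of the Weyl energy $\int|W|^2\,dV$ on a compact $4$-manifold are the metrics with vanishing Bach tensor
\begin{equation}\label{eq:bach}
\Ba_{ij}=\Delta P_{ij}-\nabla^k\nabla_jP_{ik}+P^{kl}W_{kijl},
\qquad P=\frac1{n-2}\Big(\Ric-\frac{S}{2(n-1)}\,g\Big).
\end{equation}
Here $W$ and $S$ are the Weyl and scalar curvatures. Formula \eqref{eq:bach} makes sense in every dimension $n\ge4$, and so does the Bach flow of Bahuaud and Helliwell \cite{BH},
\begin{equation}\label{eq:flow}
\partial_tg=\Ba+\frac{\Delta S}{2(n-1)(n-2)}\,g .
\end{equation}
Einstein metrics are stationary, and one would like to know which of them are stable. For constant curvature, the linear question is answered by the following theorem of Bahuaud, Guenther, Isenberg and Mazzeo \cite[Theorem 1.1]{BGIM}. Their gauge is recalled in \eqref{eq:gauged}, and $K$ denotes the conformal Killing operator.

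\begin{theorem}[Linear Stability at Constant Curvature]\label{thm:linear}
Let $(M^n,h)$, $n\ge4$, be connected and complete, with constant sectional curvature $c\in\{-1,0,1\}$. Let $\frac1{n-2}L$ be the linearization at $h$ of the gauge-adjusted Bach flow. Then $L$ is essentially self-adjoint on $\cC_0^\infty$ and its $L^2$ spectrum is nonpositive. Moreover:
\begin{itemize}
\item If $c=0$, then $\ker L$ is the space of parallel symmetric $2$-tensors when $M$ is compact, and is zero otherwise.
\item If $c=1$, then $\ker L=\mathbb Rh\oplus\{fh:\Delta f=-nf\}$.
\item If $M=\Hn$, then the spectrum has a negative upper bound. If $c=-1$ and $M$ is compact, then
\[
\ker L=\mathbb Rh\oplus\{K\omega:\omega\text{ a harmonic $1$-form}\}\oplus\{u:\tr u=0,\ \nabla_iu_{jk}=\nabla_ju_{ik}\}.
\]
\end{itemize}
For compact $M$, the kernel is finite dimensional and there is a spectral gap at $0$.
\end{theorem}

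This wording makes explicit two conventions from the proofs in \cite{BGIM}: the scaling direction $\mathbb Rh$ is discarded there by fixing the volume, and the Codazzi tensors in the kernel are trace-free.

The proof in \cite{BGIM} linearizes the flow term by term and splits a trace-free tensor into a transverse-traceless (TT) part and a part in the image of $K$. For $c=-1$, the TT part is treated with fourth order commutation formul\ae, a higher order Koiso identity and a Weitzenb\"ock formula for $T^*M$-valued $2$-forms. The other part requires expanding a sixth order operator on $1$-forms. We replace all of these by Proposition \ref{prop:square}, a single identity valid for every trace-free tensor.

Several ingredients are known. On TT tensors at an Einstein metric, the linearized Bach tensor factors into two second order operators \cite{GV,Mat,LY,Delay}. We borrow from \cite{LY} and \cite[Lemma 4.10]{Delay} the device of subtracting a multiple of the metric before linearizing. That factorization and Koiso's identity \cite{Koiso} already settle the TT directions; compare the treatment of quadratic functionals in \cite{GV}. What we add is the completed square, which controls the divergence term of unfavorable sign that appears in the other directions.

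We also reprove the nonlinear result \cite[Theorem 1.2]{BGIM}, and the argument extends to the Poincar\'e--Einstein backgrounds considered there. The weighted little H\"older spaces $\cC^{k,\alpha}_\mu$ are defined in \S\ref{sec:dyn}.

\begin{theorem}[Nonlinear Stability at Hyperbolic Space]\label{thm:nonlinear}
For $n\ge4$ there are constants $r(n),a(n)>0$ with the following property. Fix $k\ge4$, $0<\alpha<1$ and $\mu$ with $|\mu-\frac{n-1}2|<r(n)$. Let $\hat g$ be the metric $h$ of $\Hn$, or any Poincar\'e--Einstein metric sufficiently close to $h$ in the unweighted $\cC^{k,\alpha}$ norm. Then there are $\varepsilon,C>0$ such that, whenever $\|g_0-\hat g\|_{\cC^{k,\alpha}_\mu}<\varepsilon$, the gauge-adjusted Bach flow with background $\hat g$ and initial value $g_0$ exists for all $t\ge0$ and satisfies
\[
\|g(t)-\hat g\|_{\cC^{k,\alpha}_\mu}\le Ce^{-a(n)t}\|g_0-\hat g\|_{\cC^{k,\alpha}_\mu}.
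\]
\end{theorem}

Here we rely on the same two general semigroup theorems as \cite{BGIM}. The simplification lies in the passage from $L^2$ to weighted H\"older spaces. We do not pursue the sample numerical values of $r(n)$ and $a(n)$ given in \cite[Appendix A]{BGIM}.

Section \ref{sec:back} collects some classical identities and fixes the gauge, and \S\ref{sec:lin} computes $L$. Theorem \ref{thm:linear} is proved in \S\ref{sec:spec} and Theorem \ref{thm:nonlinear} in \S\ref{sec:dyn}. No result of \cite{BGIM} is used.

\section{Background}\label{sec:back}

\subsection{Conventions}
Operators refer to $h$ unless marked otherwise, $\Delta=-\nabla^*\nabla$, and $(\cdot,\cdot)$ and $\|\cdot\|$ are the $L^2$ product and norm. Tensors in integral identities are smooth and compactly supported. For a symmetric $2$-tensor $v$, with trace-free part $v^\circ$, and a $1$-form $\omega$, put
\[
(\delta v)_j=-\nabla^iv_{ij},\qquad \beta v=\delta v+\tfrac12d\tr v,\qquad
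(\delta^*\omega)_{ij}=\tfrac12(\nabla_i\omega_j+\nabla_j\omega_i),\qquad K\omega=(\delta^*\omega)^\circ .
\]
The letter $u$ always denotes a trace-free symmetric $2$-tensor. Since $K\omega$ is the pointwise orthogonal projection of $\nabla\omega$ onto such tensors, we have $|K\omega|\le|\nabla\omega|$ and $(u,K\omega)=(u,\nabla\omega)=(\delta u,\omega)$.

For a $1$-form $\eta$ with values in a tensor bundle, let $(\dn\eta)_{ij}=\nabla_i\eta_j-\nabla_j\eta_i$ and $\delta\eta=-\nabla^i\eta_i$. Set
\[
Q(\eta)=\|\dn\eta\|^2+\|\delta\eta\|^2,\qquad\text{where }|\dn\eta|^2=\sum_{i<j}|(\dn\eta)_{ij}|^2
\]
in an orthonormal frame. This applies to ordinary $1$-forms, and to symmetric $2$-tensors viewed as $T^*M$-valued $1$-forms. The Lichnerowicz Laplacian of $h$ is
\[
\Box f=\nabla^*\nabla f,\qquad \Box\omega=\nabla^*\nabla\omega+(n-1)c\,\omega,\qquad \Box v=\nabla^*\nabla v+2nc\,v^\circ .
\]
On $1$-forms it is the Hodge Laplacian, so $(\Box\omega,\omega)=Q(\omega)$.

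\subsection{Koiso's identity}
For any metric $g$, the expression $(\mathcal R_gv)_{ij}=\nabla^k\nabla_jv_{ik}-\nabla_j\nabla^kv_{ik}$, computed with $g$, is algebraic in $v$ and vanishes on multiples of $g$. The Ricci identity gives $\mathcal R_hv=nc\,v^\circ$. Define
\[
Av=\nabla^*\nabla v+\mathcal R_hv=\Box v-nc\,v^\circ .
\]
Integration by parts gives $\|\dn v\|^2=\|\nabla v\|^2+\int v^{ij}\nabla^k\nabla_jv_{ik}=\|\nabla v\|^2+(\mathcal R_hv,v)-\|\delta v\|^2$. This is Koiso's identity \cite{Koiso}:
\begin{equation}\label{eq:koiso}
(Av,v)=Q(v).
\end{equation}
For trace-free $u$, we have $(\delta u)_i=\sum_{j\ne i}(\nabla_iu_{jj}-\nabla_ju_{ij})$ in an orthonormal frame. Different ordered pairs $(i,j)$ contribute different components of $\dn u$, so by Cauchy--Schwarz
\begin{equation}\label{eq:trace}
|\delta u|^2\le(n-1)|\dn u|^2 .
\end{equation}
This refinement is also standard; see the Weitzenb\"ock formul\ae\ in \cite[\S6.4]{Fox}.

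\subsection{Variational formul\ae}
Let $E(g)=\Ric(g)-(n-1)c\,g$, so that $E(h)=0$. By the first variation formula for the Ricci tensor \cite[Theorem 1.174]{Besse}, the linearization of $E$ at $h$ is
\begin{equation}\label{eq:varE}
E'v=\tfrac12\big(\Box-2(n-1)c\big)v-\delta^*\beta v .
\end{equation}
Diffeomorphism invariance gives $E'\delta^*\omega=0$. The Ricci identity gives $2\beta\delta^*\omega=\nabla^*\nabla\omega-(n-1)c\,\omega=(\Box-2(n-1)c)\omega$. Substituting these in \eqref{eq:varE} yields the first of Lichnerowicz's relations \cite{Lich},
\begin{equation}\label{eq:commute}
\Box\delta^*=\delta^*\Box,\qquad \delta\Box=\Box\delta,\qquad \Box K=K\Box .
\end{equation}
The other two are its adjoint and its trace-free part.

\subsection{Gauge adjustment}
The gauge $1$-form of \cite{BGIM} is
\[
Z(g)=\tfrac12\Delta\beta g-\tfrac{(n-1)c}2\,\delta g-\tfrac c4\,d\tr g
=-\tfrac12\Box\beta g+\tfrac{(n-2)c}4\,d\tr g .
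\]
It is linear in $g$, and $Z(h)=0$. The gauge-adjusted Bach flow differs from \eqref{eq:flow} by a Lie derivative of $g$:
\begin{equation}\label{eq:gauged}
(n-2)\,\partial_tg=F(g):=(n-2)\Ba(g)+\frac{\Delta_gS_g}{2(n-1)}\,g+2\delta_g^*\Big(Z(g)+\frac{n-2}{4(n-1)}\,dS_g\Big).
\end{equation}

\section{The linearization}\label{sec:lin}

\begin{prop}\label{prop:L}
The operator $L=DF_h$ acts on pure-trace and on trace-free tensors by
\begin{align}
-2L(fh)&=\big(\Box(\Box-nc)f\big)\,h,\label{eq:Lf}\\
-2Lu&=A^2u-(n-2)c\,Au+2nc\,K\delta u.\label{eq:Lu}
\end{align}
\end{prop}

\begin{proof}
For any metric $g$, the contracted Bianchi identity gives $\nabla^k\nabla_jP_{ik}=\frac1{2(n-1)}\nabla_j\nabla_iS+(\mathcal R_gP)_{ij}$. The tensor $(n-2)P-E$ is a multiple of $g$, so it is annihilated by $\mathcal R_g$ and by contraction with $W$. The derivatives of $S$ in \eqref{eq:gauged} cancel, leaving
\begin{equation}\label{eq:F}
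F(g)_{ij}=\big(\Delta_gE-\mathcal R_gE+2\delta_g^*Z(g)\big)_{ij}+E^{kl}W_{kijl}.
\end{equation}
Since $E$, $Z$ and $W$ vanish at $h$, we get $Lv=-AE'v+2\delta^*Z(v)$. Now insert \eqref{eq:varE}. By \eqref{eq:commute} we have $A\delta^*=\delta^*\Box-ncK$, so the terms $\delta^*\Box\beta v$ cancel and
\[
-2Lv=A\big(\Box-2(n-1)c\big)v+2nc\,K\beta v-(n-2)c\,\nabla^2\tr v .
\]
For $v=u$ this is \eqref{eq:Lu}, because $\Box u=Au+nc\,u$ and $\beta u=\delta u$. For $v=fh$ we have $\beta v=\frac{n-2}2df$. The last two terms then add up to $n(n-2)c\,(Kdf-\nabla^2f)=(n-2)c\,(\Box f)h$, which gives \eqref{eq:Lf}.
\end{proof}

\begin{prop}\label{prop:sa}
The operator $L$ is elliptic and essentially self-adjoint on $\cC_0^\infty$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:L}, $-2L=(\nabla^*\nabla)^2+B$ with $B$ symmetric of order at most two. On a complete manifold, every power of $\nabla^*\nabla$ is essentially self-adjoint on $\cC_0^\infty$ \cite{Chernoff}. With $\omega=\delta u$, \eqref{eq:commute} gives
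\[
\|K\omega\|^2\le\|\nabla\omega\|^2=\big((\Box-(n-1)c)u,K\omega\big),
\]
so $\|K\delta u\|\le\|(\Box-(n-1)c)u\|$. Hence $\|Bv\|\le C(\|\nabla^*\nabla v\|+\|v\|)\le\frac12\|(\nabla^*\nabla)^2v\|+C'\|v\|$, and the Kato--Rellich theorem applies.
\end{proof}

\section{Linear stability at constant curvature metrics}\label{sec:spec}

We now prove Theorem \ref{thm:linear}. By Proposition \ref{prop:sa}, an upper bound for the spectrum need only be checked on $(v,Lv)$ for $v\in\cC_0^\infty$. For compact $M$, ellipticity makes the spectrum discrete, with finite dimensional eigenspaces of smooth tensors; this gives the last assertion of the theorem. By Proposition \ref{prop:L}, pure-trace and trace-free tensors can be treated separately.

\subsection{Case 1: $c=0$}
Here $-2L$ is the square of the self-adjoint operator $\nabla^*\nabla$, so $L\le0$. An element $v$ of the $L^2$ kernel satisfies $\|\nabla v\|^2=(\nabla^*\nabla v,v)=0$, and conversely $L$ annihilates parallel tensors. A complete noncompact flat manifold has infinite volume \cite{Yau}, so it carries no nonzero parallel tensor in $L^2$.

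\subsection{Case 2: $c=1$}
Now $Au=\nabla^*\nabla u+nu$, and \eqref{eq:Lu} gives
\[
-2(u,Lu)=\|\nabla^*\nabla u\|^2+(n+2)\|\nabla u\|^2+2n\|u\|^2+2n\|\delta u\|^2\ge2n\|u\|^2 .
\]
Since $M$ is covered by $S^n$, every eigenvalue of $\Box$ on functions is $0$ or at least $n$. Thus $\Box(\Box-n)\ge0$, and its kernel is the sum of the eigenspaces for $0$ and $n$.

\subsection{Case 3: $c=-1$}
On pure-trace tensors $A=\Box$, so \eqref{eq:Lf} and \eqref{eq:koiso} give
\begin{equation}\label{eq:hypf}
-2(fh,L(fh))=\|A(fh)\|^2+nQ(fh),\qquad Q(fh)=n\|df\|^2 .
\end{equation}
On trace-free tensors, \eqref{eq:Lu} and \eqref{eq:koiso} give
\begin{equation}\label{eq:hypu}
-2(u,Lu)=\|Au\|^2+(n-2)Q(u)-2n\|\delta u\|^2 .
\end{equation}
The last term has the wrong sign, but the first two absorb it exactly.

\begin{prop}\label{prop:square}
Let $c=-1$, let $u$ be trace-free, and put $\omega=\delta u$ and $s=\frac n{n-1}$. Then
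\begin{equation}\label{eq:square}
-2(u,Lu)=\|Au-s\nabla\omega\|^2+(n-2)\big(Q(u)-s\|\omega\|^2\big)+\frac{n-2}{n-1}\,s\,Q(\omega),
\end{equation}
and each of the three terms on the right is nonnegative.
\end{prop}

\begin{proof}
Since $Au=(\Box+n)u$, \eqref{eq:commute} gives $\delta Au=(\Box+n)\omega$. Therefore
\[
(Au,\nabla\omega)=Q(\omega)+n\|\omega\|^2,\qquad\text{while}\qquad\|\nabla\omega\|^2=Q(\omega)+(n-1)\|\omega\|^2 .
\]
Expanding the square, and using $2-s=\frac{n-2}{n-1}$ and $(n-1)s=n$, we find
\[
\|Au\|^2=\|Au-s\nabla\omega\|^2+\frac{n-2}{n-1}\,s\,Q(\omega)+ns\|\omega\|^2 .
\]
Substitute this in \eqref{eq:hypu} and note that $ns-2n=-(n-2)s$. This proves \eqref{eq:square}. Finally, $Q(u)-s\|\omega\|^2=\|\dn u\|^2-\frac1{n-1}\|\delta u\|^2\ge0$ by \eqref{eq:trace}.
\end{proof}

Together with \eqref{eq:hypf}, this shows that $L\le0$ on every complete hyperbolic manifold.

\medskip
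\noindent{\bf The kernel on compact hyperbolic manifolds.}
By \eqref{eq:Lf} and \eqref{eq:hypf}, the pure-trace part of the kernel is $\mathbb Rh$.

If $\omega$ is harmonic, then $\nabla\omega$ is symmetric and trace-free, so $K\omega=\delta^*\omega=\nabla\omega$. Hence $\delta K\omega=(n-1)\omega$, and $AK\omega=nK\omega$ by \eqref{eq:commute}. Then \eqref{eq:Lu} gives
\[
-2LK\omega=\big(n^2+n(n-2)-2n(n-1)\big)K\omega=0 .
\]
If $u$ is trace-free and $\dn u=0$, then $\delta u=0$ by \eqref{eq:trace}. By \eqref{eq:koiso}, $A\ge0$ and $(Au,u)=0$. So $Au=0$, and $Lu=0$.

Conversely, suppose $Lu=0$. The last term of \eqref{eq:square} shows that $\omega=\delta u$ is harmonic. Thus $u_0=u-\frac1{n-1}K\omega$ is a divergence-free element of the kernel. The middle term of \eqref{eq:square}, applied to $u_0$, gives $\dn u_0=0$. Divergence-free trace-free tensors are orthogonal to the image of $K$, so the kernel is the stated direct sum.

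\medskip
\noindent{\bf The spectral bound on hyperbolic space.}
We use the inequality of Donnelly and Xavier \cite{DX}, whose proof applies to tensor-valued forms; see also \cite{Lee}.

\begin{lemma}\label{lem:DX}
Every compactly supported tensor-valued $1$-form $\eta$ on $\Hn$ satisfies $Q(\eta)\ge\kappa\|\eta\|^2$, where $\kappa=\frac14(n-3)^2$.
\end{lemma}

\begin{proof}
Let $\nu$ be the differential of a Busemann function, so that $|\nu|=1$ and $\nabla\nu=h-\nu\otimes\nu$. The vector field $V_i=\frac12|\eta|^2\nu_i-\langle\eta_i,\eta(\nu)\rangle$ has divergence
\[
\nabla^iV_i=\tfrac{n-3}2|\eta|^2+|\eta(\nu)|^2+\langle\dn\eta,\nu\wedge\eta\rangle+\langle\delta\eta,\eta(\nu)\rangle .
\]
Integrate, and apply Cauchy--Schwarz using $|\nu\wedge\eta|^2+|\eta(\nu)|^2=|\eta|^2$. The result is $\frac{n-3}2\|\eta\|^2\le Q(\eta)^{1/2}\|\eta\|$.
\end{proof}

Let $\kappa'=\min\{1,\frac\kappa{n-1}\}$, which is positive since $n\ge4$. Drop the first term of \eqref{eq:square} and apply the lemma, first to $\omega$ and then to $u$:
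\[
-2(u,Lu)\ge(n-2)\Big(Q(u)-s\|\omega\|^2+\frac{\kappa}{n-1}\,s\|\omega\|^2\Big)\ge(n-2)\kappa'Q(u)\ge(n-2)\kappa'\kappa\|u\|^2 .
\]
Likewise, \eqref{eq:hypf} and the lemma give $-2(fh,L(fh))\ge n\kappa\|fh\|^2$. Hence on $\Hn$
\begin{equation}\label{eq:gap}
L\le-2b,\qquad b:=\tfrac14(n-2)\kappa'\kappa>0 .
\end{equation}
This completes the proof of Theorem \ref{thm:linear}.\qed

\section{Dynamical stability}\label{sec:dyn}

Write $\Hn$ as the unit ball with $h=\rho^{-2}|dx|^2$, where $\rho=\frac12(1-|x|^2)$. Let $\cC^{k,\alpha}_\mu$ be the completion of the $\cC_0^\infty$ symmetric $2$-tensors in the norm $\|\rho^{-\mu}v\|_{\cC^{k,\alpha}(h)}$. Put
\[
X=\cC^{k-4,\alpha}_\mu,\qquad Y=\cC^{k,\alpha}_\mu,\qquad m=\tfrac{n-1}2 ,
\]
and complexify when discussing spectra. A bounded operator $T:Y\to X$ is \emph{sectorial} if $(\lambda-T)^{-1}:X\to Y$ exists and is uniformly bounded for $\lambda$ in some right half-plane. The same then holds in a sector of opening greater than $\pi$ \cite[Proposition 2.1.11]{Lunardi}. We quote two general results.

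\begin{itemize}
\item[(S)] On a manifold of bounded geometry, an operator $-(\nabla^*\nabla)^2+(\text{lower order terms})$, whose coefficients are bounded together with all their derivatives, is sectorial on the little H\"older spaces \cite{BGIM2}.
\item[(L)] Let $\Phi$ be a smooth map from a neighborhood of $0$ in $Y$ to $X$, with $\Phi(0)=0$. Suppose $D\Phi_0$ is sectorial, with spectrum in $\{\re\lambda\le-a_0\}$, and let $0<a<a_0$. Then for $\|v_0\|_Y$ small, the solution of $v'=\Phi(v)$, $v(0)=v_0$, exists for all $t\ge0$ and satisfies $\|v(t)\|_Y\le Ce^{-at}\|v_0\|_Y$ \cite[Theorem 9.1.2]{Lunardi}.
\end{itemize}

The compatibility condition on $v_0$ in \cite{Lunardi} is automatic here, since $Y$ is dense in $X$. Applying (S) to $2\rho^{-\mu}L\rho^\mu$ shows that $L:Y\to X$ is sectorial. (The spaces in (S) impose no decay. However, (S) with $k+1$ and $\mu+1$ shows that for large $\re\lambda$ the resolvent maps $\cC_0^\infty$ into $Y$, and hence $X$ into $Y$.) It remains to locate the spectrum.

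\begin{prop}\label{prop:res}
There is $r=r(n)\in(0,\frac14]$ such that, if $|\mu-m|<r$, then $(\lambda-L)^{-1}:X\to Y$ exists and is uniformly bounded for $\re\lambda\ge-b$.
\end{prop}

The proof combines the conjugation argument of Combes and Thomas \cite{CT} with an average over rotations, in the spirit of Herz's treatment of the Kunze--Stein phenomenon \cite{Herz}.

\begin{proof}
Let $\re\lambda\ge-b$. Fix $p\in\Hn$, and put $\tau=\dist(p,\cdot)$ and $\phi_p=\cosh\tau$. All constants below are independent of $p$.

\smallskip
\emph{Step 1: a weighted $L^2$ estimate.}
For real $y\le-2b$ we have $|\lambda-y|\ge|y|/2\ge b$. So the elliptic estimate, \eqref{eq:gap} and the spectral theorem give
\[
\|z\|_{H^4}\le C_n(\|Lz\|+\|z\|)\le C_n'\|(\lambda-L)z\|,\qquad z\in\cC_0^\infty .
\]
Since $|d\phi_p|\le\phi_p$ and $\nabla^2\phi_p=\phi_ph$, all derivatives of $\log\phi_p$ of positive order are bounded. Hence for $0<r\le\frac14$,
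\[
\|(\phi_p^{-4r}L\phi_p^{4r}-L)z\|\le C_n''\,r\,\|z\|_{H^4}.
\]
Fix $r$ with $C_n'C_n''r\le\frac12$. Absorbing this error and taking $z=\phi_p^{-4r}v$, we obtain
\begin{equation}\label{eq:CT}
\|\phi_p^{-4r}v\|\le C\|\phi_p^{-4r}(\lambda-L)v\|,\qquad v\in\cC_0^\infty .
\end{equation}

\emph{Step 2: spherical means of the weight.}
We have $\rho^{-1}=1+\phi_0$, which is comparable to $\phi_0$. Let $q$ lie at distance $\tau$ from $p$, at angle $\theta$ from the direction of the origin (any fixed direction if $p=0$). The law of cosines gives
\[
\phi_0(q)\ge\phi_0(p)\big(\cosh\tau-|\cos\theta|\sinh\tau\big)\ge\tfrac14\phi_0(p)\big(e^\tau\sin^2\theta+e^{-\tau}\big).
\]
Write $\mu=(m-r)+\mu'$, so that $0<\mu'<2r$. Then
\[
\big(e^\tau\sin^2\theta+e^{-\tau}\big)^{-\mu}\le(e^\tau\sin^2\theta)^{r-m}e^{\mu'\tau}\le e^{(3r-m)\tau}(\sin\theta)^{2r-2m}.
\]
The last factor is integrable against the angular measure $(\sin\theta)^{2m-1}d\theta$. So the mean of $\rho^\mu$ over the sphere of radius $\tau$ about $p$ is at most $C\rho(p)^\mu e^{(3r-m)\tau}$.

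\smallskip
\emph{Step 3: averaging.}
Let $v\in\cC_0^\infty$ and $w=(\lambda-L)v$. Let $G\cong O(n)$ be the group of isometries fixing $p$, with Haar probability measure $d\gamma$. Put $\chi=1+N\chi_0$, where $N$ and $\chi_0$ are the dimension and character of the irreducible representation of $G$ on trace-free symmetric tensors at $p$. Define
\[
\tilde v=\int_G\chi(\gamma)\,\gamma^*v\,d\gamma,\qquad \tilde w=\int_G\chi(\gamma)\,\gamma^*w\,d\gamma .
\]
Schur orthogonality gives $\tilde v(p)=v(p)$. Since $L$ commutes with isometries, $(\lambda-L)\tilde v=\tilde w$. By Step 2,
\[
|\tilde w|\le C\rho(p)^\mu e^{(3r-m)\tau}\|w\|_X .
\]
The radial volume density is $(\sinh\tau)^{2m}$, so $e^{-(m+r)\tau}\in L^2$. Applying \eqref{eq:CT} to $\tilde v$ therefore gives $\|\phi_p^{-4r}\tilde v\|\le C\rho(p)^\mu\|w\|_X$. The interior elliptic estimate on the unit ball $B_1(p)$ now yields
\[
|v(p)|=|\tilde v(p)|\le C_\lambda\big(\|\tilde v\|_{L^2(B_1(p))}+\|\tilde w\|_{L^\infty(B_1(p))}\big)\le C_\lambda'\,\rho(p)^\mu\|w\|_X .
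\]
As $p$ is arbitrary, the Schauder estimates on unit balls and the density of $\cC_0^\infty$ give
\begin{equation}\label{eq:apriori}
\|v\|_Y\le C_\lambda''\|(\lambda-L)v\|_X,\qquad v\in Y .
\end{equation}

\emph{Step 4: invertibility.}
Consider the set of $\lambda$ in the half-plane $\re\lambda\ge-b$ for which $\lambda-L:Y\to X$ is invertible. It is relatively open, and nonempty by sectoriality. It is closed, because \eqref{eq:apriori} at one value of $\lambda$ bounds the inverses uniformly at all nearby values. So it is the whole half-plane. The inverse is uniformly bounded for large $|\lambda|$ by sectoriality, and on the remaining compact set by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonlinear}]
Let $\hat F$ be given by \eqref{eq:gauged} with $c=-1$ and with $\hat g$ in place of $h$ in the definition of $Z$. Since $E(\hat g)=0$, formula \eqref{eq:F} shows that $\hat F(\hat g)=0$. The expression $\Phi(v)=\frac1{n-2}\hat F(\hat g+v)$ is polynomial in $(\hat g+v)^{-1}$ and $v,\nabla v,\dots,\nabla^4v$. Its coefficients are bounded in $\cC^{k-4,\alpha}$, and it vanishes at $v=0$. As $\mu>0$, it defines a smooth map from a neighborhood of $0$ in $Y$ to $X$.

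The coefficients of $\hat L=D\hat F_{\hat g}$ depend smoothly on the $4$-jet of $\hat g$, so $\|\hat L-L\|_{Y\to X}\le C\|\hat g-h\|_{\cC^{k,\alpha}}$. For $\hat g$ equal or close to $h$, a Neumann series shows that Proposition \ref{prop:res} holds for $\hat L$ as well. Thus (L) applies with $a_0=b/(n-2)$, and we may take $a(n)=a_0/2$.
\end{proof}

\end{document}
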